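\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}

\begin{document}

\title[$L$-functions by counting dimensions]{Automorphic $L$-functions in positive characteristic \\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lomel\'i's theorem that Asai, exterior square, symmetric square and Rankin-Selberg $L$-functions over a global function field, with their Langlands-Shahidi local factors, are rational and satisfy a functional equation. The meromorphic continuation, rationality and functional equation of Eisenstein series are not assumed. They are replaced by one dimension count, which shows that pseudo-Eisenstein series satisfy many linear relations. The argument is the same in every characteristic.
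\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to give a simpler proof of the main result of \cite{lomeli}, Theorem~7.7 there and Theorem~\ref{main} below.

\medskip

\noindent{\bf Theorem.} \emph{Let $k$ be a global function field with constant field $\mathbb{F}_q$ and ring of ad\`eles $\A$. Let $M$ be the Siegel Levi subgroup of a split classical or quasi-split unitary group $G$, or a maximal Levi subgroup of a general linear group $G$. For every cuspidal automorphic representation $\pi$ of $M(\A)$ and every $i$:}
\begin{itemize}
   \item[(i)] (Rationality) \emph{$L(s,\pi,r_i)$ extends to a rational function of $q^{-s}$;}
   \item[(ii)] (Functional equation) $L(s,\pi,r_i) = \varepsilon(s,\pi,r_i) L(1-s,\tilde{\pi},r_i)$.
\end{itemize}

\medskip

\noindent{\bf Remark.} \emph{The factors at ramified places are those of \cite{lomeli}, defined through the local coefficient. There is no condition on the ramification of $\pi$, and characteristic $2$ is allowed.}

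\medskip

In four cases there is a single representation $r = r_1$. They are listed below, with an integer $\kappa$ that will fix the scale of $s$. Here $\rho_n$ is the standard representation, $K/k$ is a separable quadratic extension and $r_{\mathcal A}$ is the Asai representation.
\begin{equation*}
\begin{array}{llll}
   G & M & r & \kappa \\ \hline
   \GL_{m+n} & \GL_m \times \GL_n & \rho_m \otimes \tilde{\rho}_n & m+n \\
   \SO_{2n+1} & \GL_n & {\rm Sym}^2 \rho_n & 2n \\
   \SO_{2n}, \ n \geq 2 \quad & \GL_n & \wedge^2 \rho_n & 2n-2 \\
   {\rm U}_{2n} & {\rm Res}_{K/k} \GL_n \quad & r_{\mathcal A} & 2n
\end{array}
\end{equation*}
The $L$-functions belonging to ${\rm Sp}_{2n}$ and ${\rm U}_{2n+1}$ already occur in this table (see \S~\ref{others}).

The proof in \cite{lomeli}, like its extension to quasi-split groups in \cite{lomeliLS}, starts from the meromorphic continuation, rationality and functional equation of Eisenstein series \cite{harder,morris,mw}. That is where the depth of the theorem lies. The simplest proof of those results known to us is due to Bernstein and Lapid \cite{bl}. It is far more general than what is needed here, and combines a continuation principle with the theorem that an automorphic form is determined by its leading cuspidal components. One may also pass to Galois representations by \cite{laff}, but the comparison of local factors in \cite{hl11} takes the automorphic functional equation as an input.

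We use none of these results. Consider finitely supported cuspidal inducing data of a fixed level. They are graded by height, and the graded pieces have a common dimension $d$. The data in degrees $-\ell$ to $\ell$ form a space of dimension about $2\ell d$. By reduction theory, about $\ell d$ linear conditions are enough to make the associated pseudo-Eisenstein series vanish. So half of the space consists of relations. These relations produce a Laurent polynomial which equals one convergent Eisenstein series for $\Re(s) \gg 0$ and another for $\Re(s) \ll 0$. Its Whittaker coefficient gives both parts of the theorem.

The global results we quote are reduction theory, convergence in a half plane, and the genericity of cusp forms on $\GL_n$. Locally, we quote the standard facts behind the definition of the local factors, and the two classical formulas for spherical vectors. No ramified local coefficient is computed in the proof of the theorem, not even in rank one.

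We know of no earlier occurrence of the count, Proposition~\ref{count}. What surrounds it is borrowed. The use of Whittaker coefficients and the proof of multiplicativity are Shahidi's \cite{sha81}. Controlling supports by constant terms goes back to Harder \cite{harder}, and central difference operators appear in \cite{bl}. Eisenstein and intertwining operators are treated as operators on functions with one-sided support by Drinfeld and Wang \cite{dw}. Two results are close in spirit to ours. For quotients of trees, Hong and Kwon \cite{hk} derive a rational scattering matrix and its functional equation from the eigenvalue equation on a finite core. Over $\mathbb{P}^1$, Saffat \cite{saffat} reads a relation among pseudo-Eisenstein series as a functional equation.

In \S~1 we recall the local coefficient and prove the two properties of it that we need. The count is in \S~2. We apply it to partial $L$-functions in \S~3, and add the remaining local factors in \S~4.

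\section{On the local coefficient}

Until \S~\ref{others}, $G$ is one of the four groups in the table. Fix a Borel subgroup $TU$, a pinning defined over $k$, and a non-trivial character $\psi$ of $k \backslash \A$. Parabolic and Levi subgroups are standard. Let $P = MN$ be the parabolic subgroup with Levi $M$, and $\delta_P$ its modulus character.

In this section $F$ is a completion of $k$, and groups are identified with their $F$-points. Put $E = K \otimes_k F$ in the unitary case and $E = F$ otherwise. If $E = F \times F$, then $(G,M)$ is $(\GL_{2n},\GL_n \times \GL_n)$, and we treat it as such.

\subsection{Normalizations}
The pinning extends $\psi$ to a generic character of $U$. It identifies each root group with $F$ or $E$, on which we take the measure self-dual for $\psi$ or $\psi \circ {\rm Tr}_{E/F}$. It also gives each Weyl group element $w$ a representative $\dot w \in G(k)$: the product, along a reduced word, of the images of $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$.

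These representatives have two properties \cite[\S~9.3]{springer}. First, if $w$ takes the simple roots of a Levi subgroup $L$ to simple roots, then $\dot w$ carries the pinning of $L$ to that of $wL = \dot w L \dot w^{-1}$. Second, if $w = w_2w_1$ and the lengths add, then $\dot w = \dot w_2 \dot w_1$. With $U_w = U \cap \dot w U^- \dot w^{-1}$, the substitution $u = \dot w_2 u_1 \dot w_2^{-1} u_2$ then gives
\begin{equation} \label{fubini}
   \int_{U_w} f(\dot w^{-1}u) \, du = \int_{U_{w_2}} \int_{U_{w_1}} f(\dot w_1^{-1} u_1 \dot w_2^{-1} u_2) \, du_1 \, du_2 .
\end{equation}

\subsection{Definition}
For Levi subgroups $L \subset H$ of $G$, with longest Weyl group elements $w_L$ and $w_H$, put $w_L^H = w_Hw_L$. Let $\sigma$ be a representation of $L$ of finite length whose Whittaker functionals form a line $\mathbb{C}\lambda$. Let $w$, in the Weyl group of $H$, take the simple roots of $L$ to simple roots. Then $\lambda$ is also a Whittaker functional for $w\sigma = \sigma \circ {\rm Ad}(\dot w^{-1})$. For $f$ in the unitarily induced representation $\ind_L^H \sigma$, and $x = w_L^H$, put
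\begin{equation*}
   {\rm A}(w)f(g) = \int_{U_w} f(\dot w^{-1}ug) \, du, \qquad
   \Lambda_L^H[\lambda](f) = \int_{U_x} \lambda(f(\dot x^{-1}u)) \overline{\psi}(u) \, du .
\end{equation*}
We write $\Lambda$ when the rest is clear. Both integrals converge absolutely once $\sigma$ is twisted by a sufficiently dominant unramified character. The functional $\Lambda$ is polynomial in this character, is non-zero, and spans the Whittaker functionals of $\ind_L^H\sigma$ \cite[\S\S~1, 2]{cs}. The operator ${\rm A}(w) : \ind_L^H \sigma \to \ind_{wL}^H w\sigma$ is rational in the character, and generically invertible when $\sigma$ is irreducible \cite[\S\S~IV.1, IV.3]{w}. For irreducible $\sigma$, the local coefficient is then defined by
\begin{equation*}
   \Lambda = C^H(\sigma,w) \, \Lambda \circ {\rm A}(w).
\end{equation*}

For an irreducible generic representation $\pi$ of $M$, set
\begin{equation*}
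   \pi_s = \pi \otimes \delta_P^{s/\kappa}, \qquad w_0 = w_M^G, \qquad \gamma(s,\pi,r) = C^G(\pi_s,w_0).
\end{equation*}
We omit $\psi$ from the notation. Twisting by a character of $G$ does not change a local coefficient. When $q_F^{-s} = 1$, the character $\delta_P^{s/\kappa}$ is trivial on coroots and so extends to $G$. Hence $\gamma(s,\pi,r)$ is a non-zero rational function of $q_F^{-s}$.

For the classical groups, $\delta_P^{s/\kappa} = |\det|_E^{s/2}$. For $\GL_{m+n}$ it is $|\det|^{s/2} \otimes |\det|^{-s/2}$ up to a character of $G$, and we write $\gamma(s,\pi_1 \times \pi_2)$ for the factor of $\pi_1 \otimes \tilde\pi_2$. This is symmetric in $\pi_1$ and $\pi_2$, as one sees by applying the pinned outer automorphism. Here and below we use that $g \mapsto {}^tg^{-1}$ takes an irreducible representation of $\GL_n$ to its contragredient \cite[Theorem~7.3]{bz}. Exterior square factors for $\GL_1$ are $1$.

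\medskip

\noindent{\bf Remark.} These are the $\gamma$-factors of \cite[\S~6]{lomeli}, where for $\SO_{2n}$ we follow the scale of $s$ used in its Proposition~4.5. Sign conventions do not affect the theorem. Changing $\dot w_0$ by a central element of $M(k)$ multiplies the local factors by the local values of an automorphic character at that element, and their product is $1$.

\subsection{Lemma} \label{mult} (Multiplicativity). \emph{Let all representations named below be irreducible and generic. If $G$ is classical and $\pi \subset \ind(\sigma_1 \otimes \cdots \otimes \sigma_b)$, then}
\begin{equation} \label{multcl}
   \gamma(s,\pi,r) = \prod_i \gamma(s,\sigma_i,r) \prod_{i<j} \gamma_E(s,\sigma_i \times \sigma_j^c),
\end{equation}
\emph{where $c$ is the conjugation of $E/F$ and $\gamma_E$ is formed over $E$ with $\psi \circ {\rm Tr}_{E/F}$. If $\pi_1 \subset \ind(\otimes_i \sigma_i)$ and $\tilde\pi_2 \subset \ind(\otimes_j \tilde\tau_j)$, then}
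\begin{equation} \label{multgl}
   \gamma(s,\pi_1 \times \pi_2) = \prod_{i,j} \gamma(s,\sigma_i \times \tau_j).
\end{equation}

\noindent\emph{Proof.} We follow \cite{sha81}. Apply \eqref{fubini} to $w_L^G = w_H^G w_L^H$. Under induction in stages it gives
\begin{equation} \label{stages}
   \Lambda_L^G[\lambda] = \Lambda_H^G\bigl[\Lambda_L^H[\lambda]\bigr],
\end{equation}
first in the range of convergence and then always, both sides being polynomial in the twist. We obtain three rules.
\begin{itemize}
   \item[(a)] If $\pi \subset \ind_L^M \sigma$, then $C^G(\pi_s,w_0) = C^G(\sigma \otimes \delta_P^{s/\kappa},w_0)$. Indeed, the two operators ${\rm A}(w_0)$ are the same integral. The functional $\Lambda_L^M[\lambda]$ is non-zero on $\pi$, by exactness of the twisted Jacquet functor, and $\dot w_0$ transports it to $\Lambda_{w_0L}^{w_0M}[\lambda]$. So \eqref{stages} identifies the functionals on the source and on the target.
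   \item[(b)] If the lengths add, $C^G(\sigma,w_2w_1) = C^G(w_1\sigma,w_2) \, C^G(\sigma,w_1)$. Indeed, ${\rm A}(w_2w_1) = {\rm A}(w_2){\rm A}(w_1)$ by \eqref{fubini}.
   \item[(c)] If $w$ lies in the Weyl group of $H \supset L$, then $C^G(\sigma,w) = C^H(\sigma,w)$. Indeed, the operator for $G$ is induced from the one for $H$, and \eqref{stages} applies.
\end{itemize}

Use (a) to replace $\pi_s$ by the row of inducing blocks. For $\GL_{m+n}$, the element $w_0$ moves each $\tilde\tau_j$ to the left past each $\sigma_i$, one exchange of adjacent blocks at a time. For a classical group, $w_0$ is obtained by repeating the following step: flip the last block $\sigma_j|\det|_E^{s/2}$ into $\tilde\sigma_j^c|\det|_E^{-s/2}$, and move it to the left past the blocks not yet flipped. (In $\SO_{2n}$, a flip of odd size is composed with the diagram automorphism, which preserves all normalizations.) Every root of $N$ changes sign once and no other positive root does, so the lengths add. By (c), a flip contributes $\gamma(s,\sigma_j,r)$ and an exchange contributes the factor of the pair. By (b), these contributions multiply. \qed

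\subsection{Unramified representations} \label{unram}
Let $G$ and $\pi$ be unramified, the pinning integral, and $\psi$ of conductor $\mathcal{O}_F$. Being generic, $\pi$ is an irreducible principal series $\ind_T^M \chi$ \cite[Theorem~9.7]{z}. Each relative root $\alpha$ comes from ${\rm SL}_2$ over $F$ or $E$. Let $q_\alpha$ be the cardinality of the corresponding residue field, and $x_\alpha = \chi(\alpha^\vee(\varpi_F))$. In all four cases, the $L$-factor of the Satake parameter is
\begin{equation*}
   L(s,\pi,r) = \prod_{\alpha \text{ in } N} (1 - x_\alpha q_\alpha^{-s})^{-1}.
\end{equation*}

On the normalized spherical vector of $\ind_T^H\chi$, the functional $\Lambda$ takes the value $\prod (1 - x_\alpha q_\alpha^{-1})$, the product being over the positive roots of $H$ \cite[Theorem~5.4]{cs}. The operator ${\rm A}(w)$ takes this vector to the normalized spherical vector times $\prod (1 - x_\alpha q_\alpha^{-1})/(1 - x_\alpha)$, over $\alpha > 0$ with $w\alpha < 0$ \cite[Theorem~3.1]{cas}.

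For $H = M$ the first product is non-zero, since $\ind_T^M\chi$ is irreducible. So we may normalize spherical vectors $f_s^0 \in \ind \, \pi_s$ and $f_s^{0\prime} \in \ind \, w_0\pi_s$ by requiring that $\lambda$ be $1$ on their values at the identity. By \eqref{stages},
\begin{equation} \label{spherical}
\begin{gathered}
   \Lambda(f_s^0) = L(1+s,\pi,r)^{-1}, \qquad \Lambda(f_s^{0\prime}) = L(1-s,\tilde\pi,r)^{-1}, \\
   {\rm A}(w_0) f_s^0 = \frac{L(s,\pi,r)}{L(1+s,\pi,r)} \, f_s^{0\prime}.
\end{gathered}
\end{equation}
For the second formula, note that the positive roots outside $w_0M$ are the $-w_0\alpha$ with $\alpha$ in $N$. In particular, $\gamma(s,\pi,r) = L(1-s,\tilde\pi,r)/L(s,\pi,r)$.

\section{Relations among pseudo-Eisenstein series}

\subsection{Notation and reduction theory}
Fix an id\`ele $a$ with $|a| > 1$. Let $\Xi$ be the central subgroup $a^{\mathbb Z}$ if $G = \GL_{m+n}$, and the trivial group otherwise. Fix a maximal compact subgroup $\mathcal{K} = \prod_v \mathcal{K}_v$ of $G(\A)$ in good position \cite[I.1.4]{mw}, and an open subgroup $J \subset \mathcal{K}$. For a maximal parabolic subgroup $Q = M_QN_Q$, put
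\begin{equation*}
   X = \Xi \, G(k) \backslash G(\A) / J, \qquad Y_Q = \Xi \, M_Q(k) N_Q(\A) \backslash G(\A) / J .
\end{equation*}
Define the height $h_Q : Y_Q \to \mathbb{Z}$ by $q^{h_Q(g)} = \delta_Q(m)$ for $g \in N_Q(\A) m \mathcal{K}$, $m \in M_Q(\A)$. The measures of \S~1 give $N_Q(k) \backslash N_Q(\A)$ volume $1$. Averaging a function $\varphi$ on $X$ over this quotient gives its constant term $\varphi_Q$, a function on $Y_Q$. A function $f$ on $Y_Q$ is called cuspidal if every $m \mapsto f(mg)$ is cuspidal on $M_Q(\A)$.

We use three classical facts.
\begin{itemize}
   \item[(R1)] There is a finite set $\Omega \subset X$ with the following property. If $\varphi_Q(g) = 0$ for all maximal $Q$ and all $g$ with $h_Q(g) \geq 0$, then $\varphi$ is supported in $\Omega$.
   \item[(R2)] The cuspidal functions on $Y_Q$ supported in a given bounded range of heights are all supported in one finite set.
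   \item[(R3)] The series $\sum_{\gamma \in Q(k) \backslash G(k)} q^{y h_Q(\gamma g)}$ converges for large real $y$. In particular, $h_Q$ is bounded above on each $G(k)g$.
\end{itemize}
Fact (R1) is Lemma~I.2.7 of \cite{mw}: on a Siegel set, $\varphi(g) = \varphi_Q(g)$ as soon as the simple root outside $M_Q$ exceeds at $g$ a bound independent of $\varphi$. Increasing the bound ensures $h_Q(g) \geq 0$, and the part of the Siegel set where all simple roots are bounded has finite image in $X$. Fact (R2) is Harder's corollary that cuspidal functions of fixed level on $M_Q(\A)$ have uniformly compact support modulo the center and $M_Q(k)$ \cite[I.2.9]{mw}, together with the finiteness of $Q(\A) \backslash G(\A)/J$. Fact (R3) is \cite[II.1.5]{mw}.

\subsection{Three operators}
Put $w_Q = w_{M_Q}^G$, and let $Q'$ be the parabolic subgroup with Levi $w_QM_Q$. Then $Q'' = Q$. Let $Y$ be the disjoint union of the $Y_Q$ over the set $\{P,P'\}$, which has one or two elements. Write $h$ for the height on $Y$.

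Let $z_Q$ be the value at $a$ of the sum of the absolute coroots in $N_Q$. It is central in $M_Q(\A)$, and
\begin{equation} \label{inverse}
   \dot w_Q z_Q \dot w_Q^{-1} = z_{Q'}^{-1}, \qquad \delta_P(z_P) = \delta_{P'}(z_{P'}) = q^e
\end{equation}
for an integer $e > 0$. Let $V_i$ be the space of cuspidal functions on $Y$ supported where $ie \leq h < (i+1)e$. Cutting off by height preserves cuspidality. So $\prod_i V_i$ is the space of all cuspidal functions, and by (R2) the finitely supported ones form $V = \bigoplus_i V_i$.

For $f \in V$ supported on $Y_Q$, define functions on $Y_Q$, $X$ and $Y_{Q'}$ by
\begin{gather*}
   zf(g) = q^{e/2} f(z_Q^{-1}g), \qquad \theta f(g) = \sum_{\gamma \in Q(k) \backslash G(k)} f(\gamma g), \\
   \sM f(g) = \int_{N_{Q'}(\A)} f(\dot w_Q^{-1} n g) \, dn,
\end{gather*}
and extend linearly to $V$. The operator $z$ maps $V_i$ onto $V_{i+1}$ bijectively. Hence the $V_i$ have a common dimension $d$, which is finite by (R2).

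The pseudo-Eisenstein series $\theta f$ converges by (R3). It has finite support in $X$, because $N_Q(k) \backslash N_Q(\A)$ is compact. The integral $\sM f$ converges absolutely, being dominated by a constant term of $\theta|f|$. It is cuspidal by Fubini's theorem, but need not lie in $V$.

\subsection{Lemma} \label{formal} \emph{Let $f \in V$.}
\begin{itemize}
   \item[(i)] \emph{The constant terms of $\theta f$ along $P$ and $P'$ form the function $f + \sM f$ on $Y$. Those along the other maximal parabolic subgroups are zero.}
   \item[(ii)] \emph{$\sM f$ vanishes where $h$ is large enough.}
   \item[(iii)] \emph{$\theta f = 0$ if and only if $\sM f = -f$.}
   \item[(iv)] $\sM z f = z^{-1} \sM f$.
\end{itemize}

\medskip

\noindent\emph{Proof.} (i) Let $f$ be supported on $Y_Q$, and expand $(\theta f)_{Q_1}$ over the Bruhat cells $Q(k) \dot x Q_1(k)$. By cuspidality, a cell contributes zero unless $M_Q \cap \dot x N_{Q_1} \dot x^{-1}$ is trivial. In that case $\dot x M_{Q_1} \dot x^{-1} = M_Q$ by maximality, so $\dot x Q_1 \dot x^{-1}$ is $Q$ or its opposite. The first possibility means $Q_1 = Q$ and contributes $f$. The second means $Q_1 = Q'$ and contributes $\sM f$.

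(ii) By (R3), the constant terms of a finitely supported function on $X$ vanish at large height. Now use (i).

(iii) One direction is (i). For the other, unfolding gives $\langle \theta f, \theta f \rangle = \langle f, f + \sM f \rangle$ for the $L^2$ products on $X$ and $Y$.

(iv) Use \eqref{inverse} and conjugate $n$ by $z_{Q'}$. The Jacobian $q^{-e}$ turns $q^{e/2}$ into $q^{-e/2}$. \qed

\subsection{Proposition} \label{count} \emph{There is a non-zero polynomial $R$ such that every $f \in R(z)V$ satisfies}
\begin{equation*}
   \sM f \in V \quad \text{\emph{and}} \quad \theta f = \theta(\sM f).
\end{equation*}

\noindent\emph{Proof.} Put $\sN = \ker\theta$ and $V(\ell) = \bigoplus_{|i| \leq \ell} V_i$. By part (ii) of the lemma, $\sM V_0 \subset \prod_{i < c} V_i$ for some $c \geq 1$. By (iv), it follows that $f + \sM f \in \prod_{i < \ell + c} V_i$ for all $f \in V(\ell)$.

Require the components of $f + \sM f$ with $0 \leq i < \ell + c$ to vanish. These are $(\ell + c)d$ linear conditions. By (i) and (R1), they force $\theta f$ to be supported in $\Omega$, so $|\Omega|$ further conditions force $\theta f = 0$. Therefore
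\begin{equation*}
   \dim(\sN \cap V(\ell)) \geq (2\ell+1)d - (\ell + c)d - |\Omega| = \ell d - O(1).
\end{equation*}

Now let
\begin{equation*}
   D = \{ f \in V \mid \sM f \in V \text{ and } \sM(\sM f) = f \}.
\end{equation*}
By (iii) and (iv), $\sM$ acts as $-1$ on $\sN$ and as $+1$ on $(z - z^{-1})\sN$. So $D$ contains the direct sum of these two spaces. Since $z - z^{-1}$ is injective on $V$, we get $\dim(D \cap V(\ell+1)) \geq 2\ell d - O(1)$, whereas $\dim V(\ell+1) = (2\ell+3)d$. Letting $\ell$ grow, we see that $V/D$ is finite dimensional.

By (iv), $D$ is stable under $z$. Let $R$ be the characteristic polynomial of $z$ on $V/D$, so that $R(z)V \subset D$. For $f \in D$, the operator $\sM$ acts as $-1$ on $f - \sM f$. Hence $\theta(f - \sM f) = 0$ by (iii). \qed

\section{Global functional equation of partial $L$-functions}

Let $\pi = \otimes' \pi_v$ be a cuspidal automorphic representation of $M(\A)$. Its Whittaker integral is a non-zero functional $\lambda = \otimes \lambda_v$ \cite{shalika}, so every $\pi_v$ is generic. Let $S$ be a finite set of places outside of which \S~\ref{unram} applies, with $\mathcal{K}_v = G(\mathcal{O}_v)$. The product $L^S(s,\pi,r) = \prod_{v \notin S} L(s,\pi_v,r)$ converges absolutely for $\Re(s) \gg 0$ \cite[\S~13]{borel}.

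\subsection{Theorem} \label{crude} \emph{The function $L^S(s,\pi,r)$ is rational in $q^{-s}$, and}
\begin{equation*}
   L^S(s,\pi,r) = \prod_{v \in S} \gamma(s,\pi_v,r) \cdot L^S(1-s,\tilde\pi,r).
\end{equation*}

\medskip

The proof takes up the rest of this section. We may assume that $\Xi$ acts trivially on $\pi$, after twisting by a character $|\det|^u$ of $G(\A)$ when $G = \GL_{m+n}$. This changes none of the terms.

\subsection{A Laurent polynomial}
Choose $\phi = \otimes \phi_v \in \ind_{P(\A)}^{G(\A)} \pi$, where $\phi_v$ is the normalized spherical vector for $v \notin S$ and $\Lambda(\phi_v) \neq 0$ for $v \in S$. Choose $J$ fixing $\phi$. Evaluating cusp forms at the identity, we view $\phi$ as a cuspidal function on $Y_P$. Put $t = q^{-s/\kappa}$. Then $\phi_s = t^{-h}\phi = \otimes \phi_{v,s}$ lies in $\ind \, \pi_s$.

Let $\phi^{(i)} \in V$ be the part of $\phi$ at height $i$, and let $\omega$ be the scalar by which $z_P$ acts on $\pi$. Then $\phi^{(i+e)} = \omega z \phi^{(i)}$. With $R$ as in Proposition~\ref{count}, set
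\begin{equation*}
   f_i = R(z)\phi^{(i)}, \qquad f_i' = \sM f_i .
\end{equation*}
Both lie in $V$, and
\begin{equation} \label{relations}
   \theta f_i = \theta f_i', \qquad f_{i+e} = \omega z f_i, \qquad f_{i+e}' = \omega z^{-1} f_i' .
\end{equation}
So $f_i$ is supported at heights $i + O(1)$, and $f_i'$ at heights $-i + O(1)$. The sums
\begin{equation*}
   \Phi_s = \sum_{i \in \mathbb{Z}} t^{-i} f_i = R(\omega^{-1}t^e) \, \phi_s, \qquad \Phi_s' = \sum_{i \in \mathbb{Z}} t^{-i} f_i'
\end{equation*}
are therefore Laurent polynomials in $t$ at each point.

Fix $g$. By (R3), $\theta f_i(g) = 0$ for $i \gg 0$ and $\theta f_i'(g) = 0$ for $i \ll 0$. As these two numbers are equal,
\begin{equation*}
   \mathcal{E}(t,g) = \sum_{i \in \mathbb{Z}} t^{-i} \, \theta f_i(g)
\end{equation*}
is a Laurent polynomial too.

By \eqref{relations}, the sums $\sum |t^{-i}f_i|$ and $\sum |t^{-i}f_i'|$ are $O(q^{yh})$, where $y$ differs by a constant from $\Re(s)/\kappa$ and from $-\Re(s)/\kappa$, respectively. When $y$ is large, (R3) allows us to apply $\theta$ and $\sM$ term by term. Thus
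\begin{align}
   \mathcal{E} &= \theta\Phi_s \ \text{ and } \ \Phi_s' = \sM\Phi_s && \text{for } \Re(s) \gg 0, \label{right} \\
   \mathcal{E} &= \theta\Phi_s' && \text{for } \Re(s) \ll 0. \label{left}
\end{align}

\subsection{Its Whittaker coefficient}
Let $Q \in \{P,P'\}$, and let $\Phi = \otimes \Phi_v$ lie in a representation induced from a cuspidal representation of $M_Q(\A)$, in the range of convergence. Then
\begin{equation} \label{unfold}
   \int_{U(k) \backslash U(\A)} \theta\Phi(u) \overline\psi(u) \, du = \prod_v \Lambda(\Phi_v).
\end{equation}
Indeed, the cell $Q(k)\dot x^{-1}U(k)$ contributes zero if $x^{-1}$ takes a simple root into $N_Q$, since $\psi$ is non-trivial on that root group. Only the open cell, $x = w_Q$, remains. On it, the integral over $U \cap M_{Q'}$ produces $\lambda$, and the integral over $N_{Q'}(\A)$ is the product of the local integrals $\Lambda$.

Let $W(t)$ be the integral of $\mathcal{E}(t,u)\overline\psi(u)$ over $U(k) \backslash U(\A)$. It is a Laurent polynomial, because $U(\A)$ has finite image in $X$. For $\Re(s) \gg 0$, equations \eqref{right}, \eqref{unfold} and \eqref{spherical} give
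\begin{equation} \label{W1}
   W(t) = \frac{R(\omega^{-1}t^e)}{L^S(1+s,\pi,r)} \prod_{v \in S} \Lambda(\phi_{v,s}).
\end{equation}
Here $R(\omega^{-1}t^e)$ and the $\Lambda(\phi_{v,s})$ are non-zero Laurent polynomials. So $L^S(s,\pi,r)$ is rational in $t$. Being a power series in $t^\kappa = q^{-s}$, it is rational in $q^{-s}$. The same holds for $\tilde\pi$.

Next, for $\Re(s) \gg 0$, equations \eqref{right} and \eqref{spherical} give
\begin{equation*}
   \Phi_s' = R(\omega^{-1}t^e) \frac{L^S(s,\pi,r)}{L^S(1+s,\pi,r)} \ \bigotimes_{v \in S} {\rm A}(w_0)\phi_{v,s} \otimes \bigotimes_{v \notin S} f_{v,s}^{0\prime} .
\end{equation*}
At each point of $Y_{P'}$ both sides are rational in $t$, with a denominator independent of the point. So the identity also holds for $\Re(s) \ll 0$. There, \eqref{left}, \eqref{unfold} and \eqref{spherical} give
\begin{equation} \label{W2}
   W(t) = \frac{R(\omega^{-1}t^e)}{L^S(1+s,\pi,r)} \cdot \frac{L^S(s,\pi,r)}{L^S(1-s,\tilde\pi,r)} \prod_{v \in S} \Lambda({\rm A}(w_0)\phi_{v,s}).
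\end{equation}
Both \eqref{W1} and \eqref{W2} are identities of rational functions. Since $\Lambda(\phi_{v,s}) = \gamma(s,\pi_v,r) \Lambda({\rm A}(w_0)\phi_{v,s})$, comparing them proves Theorem~\ref{crude}. \qed

\section{Local factors and completed $L$-functions}

\subsection{Local $L$-functions and root numbers} \label{factors}
We recall the definitions of \cite[\S~7]{lomeli}, for an irreducible generic representation $\pi$ of $M(F)$. If $\pi$ is tempered, $L(s,\pi,r)^{-1}$ is the polynomial in $q_F^{-s}$, with constant term $1$, that has the same zeros as $\gamma(s,\pi,r)$. The root number is then defined by
\begin{equation} \label{epsilon}
   \gamma(s,\pi,r) = \varepsilon(s,\pi,r) \frac{L(1-s,\tilde\pi,r)}{L(s,\pi,r)}.
\end{equation}
For twists of tempered representations by real powers of $|\det|$, one translates $s$ as for $\gamma$. A general $\pi$ is irreducibly induced from its Langlands data, which are such twists \cite[Theorem~9.7]{z}. Its $L$-function and root number are defined by the products \eqref{multcl} and \eqref{multgl}, with $L$ or $\varepsilon$ in place of $\gamma$. By the symmetry of the factors of pairs, the order of the blocks does not matter. Lemma~\ref{mult} now shows that \eqref{epsilon} holds for every generic $\pi$.

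In the setting of \S~\ref{unram}, this $L$-function is that of the Satake parameter, and $\varepsilon = 1$. If $\pi$ is tempered, the two Satake factors whose quotient is $\gamma$ have their poles on $\Re(s) = 0$ and $\Re(s) = 1$, so nothing cancels. The general case follows by taking products.

\subsection{The remaining groups} \label{others}
For ${\rm Sp}_{2n}$ and ${\rm U}_{2n+1}$, the individual factors in \cite{lomeli} come from the groups in our table; see \S~6.4 and the proof of Proposition~7.2 there.

For ${\rm Sp}_{2n}$, the factors of $(\pi,r_1)$ are those of the pair $\pi \times 1$ for $\GL_n \times \GL_1$. When $n \geq 2$, the factors of $(\pi,r_2)$ are those of $(\pi,\wedge^2\rho_n)$.

For ${\rm U}_{2n+1}$, write $\pi = \pi' \otimes \nu$, with $\nu$ a character of ${\rm U}_1$, and put $\nu_K(x) = \nu(\bar x/x)$. The factors of $(\pi,r_1)$ are those of the pair $\pi' \times \nu_K$ over $K$. The factors of $(\pi,r_2)$ are the Asai factors of $\pi' \otimes \eta$, where $\eta$ is an id\`ele class character of $K$ extending the quadratic character of $K/k$.

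For $\SO_2$ all factors are $1$. In every case, $L(s,\pi,r_i)$ and $\varepsilon(s,\pi,r_i)$ for a global $\pi$ are the products of the local factors over all places.

\subsection{Theorem} \label{main} \emph{Let $M$ be the Siegel Levi subgroup of a split classical or quasi-split unitary group, or a maximal Levi subgroup of a general linear group. For every cuspidal automorphic representation $\pi$ of $M(\A)$ and every $i$, the function $L(s,\pi,r_i)$ is rational in $q^{-s}$, and}
\begin{equation*}
   L(s,\pi,r_i) = \varepsilon(s,\pi,r_i) L(1-s,\tilde\pi,r_i).
\end{equation*}

\noindent\emph{Proof.} By \S~\ref{others}, and since the constant field of $K$ contains $\mathbb{F}_q$, it suffices to treat the groups in the table. By \S~\ref{factors}, $L(s,\pi,r)$ is $L^S(s,\pi,r)$ times finitely many rational functions of $q^{-s}$, and the root numbers outside $S$ are $1$. Rationality is then given by Theorem~\ref{crude}. Substituting \eqref{epsilon} in that theorem, for each $v \in S$, gives the functional equation. \qed

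\subsection{Remark}
The root numbers are monomials in $q^{-s}$. This local fact was not needed above. It follows from Theorem~\ref{crude} by the local-to-global argument of \cite{hl13}, which we recall.

By \S~\ref{factors}, it is enough to show that $\beta(\pi) = \gamma(s,\pi,r)\gamma(1-s,\tilde\pi,r)$ is independent of $s$, for every generic local $\pi$. Lemma~\ref{mult} reduces this to supercuspidal representations, and for constituents of principal series it reduces it to ${\rm SL}_2$. There, with $n(x) = \left(\begin{smallmatrix} 1 & x \\ 0 & 1 \end{smallmatrix}\right)$, the identity
\begin{equation*}
   \dot w^{-1} n(x) \dot w^{-1} = \left(\begin{smallmatrix} 1/x & -1 \\ 0 & x \end{smallmatrix}\right) \dot w^{-1} n(-1/x)
\end{equation*}
shows that the inverse of the local coefficient of a character $\chi$ is the principal value $\int_F \chi(x)|x|^{s-1}\overline\psi(x) \, dx$. So the local coefficient is Tate's $\gamma$-factor, and $\beta = \chi(-1)$. Finally, a supercuspidal $\pi$ is a component of a cuspidal representation $\Pi$ whose other components are constituents of principal series \cite[Theorem~1.1]{gl}. Theorem~\ref{crude}, for $\Pi$ and $\tilde\Pi$, gives $\prod_{v \in S} \beta(\Pi_v) = 1$. Hence $\beta(\pi)$ is constant.

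\end{document}
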